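\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\hn}{\mathbb{H}^N}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\MG}{\mathcal{M}_G}
\newcommand{\Ts}{\Theta^\sharp}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Optimal smoothing on the hyperbolic space]{Optimal smoothing and uniqueness for the\\ Fractional Porous Medium Equation\\ on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional porous medium equation; hyperbolic space; smoothing effects; optimal constants; uniqueness}
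\subjclass[2020]{35R01, 35R11, 35K65, 35B40, 35A02}

\begin{abstract}
We study nonnegative solutions of $\partial_tu+(-\Delta)^su^m=0$ on $\hn$, for all $N\ge2$, $0<s<1$ and $m>1$. Weak dual solutions are shown to exist and to be unique for every Radon measure with a finite Green potential. We then find the best large-time $L^1$--$L^\infty$ estimate: the supremum of $\|u(t)\|_\infty$ over data of unit mass is
\[
K\,t^{-\frac1{m-1}}\big(\log t-\beta\log\log t-\gamma\log\log\log t+O(1)\big)^{\frac s{m-1}},
\]
with explicit $K,\beta,\gamma>0$. The same is done for data integrable against the ground state. Every nontrivial solution of finite mass attains the constant $K$. For compactly supported data we obtain the spatial profile, and it shows that the fundamental solution is not extremal. The optimal leading constant is also found for manifolds with a spectral gap.
\end{abstract}

\maketitle
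\tableofcontents

\section{Introduction}

We consider nonnegative solutions of the Fractional Porous Medium Equation (FPME)
\begin{equation}\label{FPME}
\begin{cases}
\partial_tu+(-\Delta)^su^m=0&\text{in }(0,\infty)\times\hn,\\
u(0)=\mu\ge0&\text{in }\hn,
\end{cases}
\end{equation}
where $N\ge2$, $0<s<1$, $m>1$, and $(-\Delta)^s$ is the spectral power of the Laplace--Beltrami operator. We ask whether the datum determines the solution, and exactly how large the solution can be at a late time.

In the Euclidean space, the $L^1$ theory and the smoothing effects are developed in \cite{dPQRV}. Uniqueness for finite measure data is proved in \cite{GMP1}, by the duality method of Pierre \cite{P}. On bounded domains, Bonforte and V\'azquez \cite{BV} introduced weak dual solutions and estimated them through the Green function; see \cite{BE} for a general form of that method.

For $s=1$ the effect of negative curvature is well understood. V\'azquez \cite{V} proved that, for $N\ge3$, the fundamental solution on $\hn$ behaves for large times according to
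\begin{equation}\label{local}
t\,u^{m-1}\approx\frac1{m(N-1)}\Big(\frac{\log t}{(m-1)(N-1)}-r+\mathrm{const}\Big)_+,
\end{equation}
where $r$ is the distance from the pole. Logarithmic smoothing effects on Cartan--Hadamard manifolds are proved in \cite{GM}, and measure data are treated in \cite{GMP2}.

The study of \eqref{FPME} was begun by Berchio, Bonforte, Ganguly and Grillo \cite{BBGG}. They constructed a minimal weak dual solution and proved that, for large $t$,
\begin{equation}\label{old}
\|u(t)\|_\infty\le C\,t^{-\frac1{m-1}}\big[\log\big(t\|\mu\|^{m-1}\big)\big]^{\frac s{m-1}},
\end{equation}
where $\|\mu\|$ is the $L^1$ norm, possibly weighted by the ground state. Berchio, Bonforte, Grillo and Muratori \cite{BBGM} extended the $L^1$ bound to Cartan--Hadamard manifolds with curvature bounded above by a negative constant. More recent papers treat graphs \cite{BSV} and manifolds with nonnegative Ricci curvature \cite{CGM}. In \cite{BBGG,BBGM,CGM} uniqueness is obtained only among monotone limits of semigroup solutions. To our knowledge, no lower bound matching \eqref{old} has been proved for $s<1$.

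We prove uniqueness among all weak dual solutions, for all data for which this notion makes sense (Theorem \ref{T1}). We replace \eqref{old} by an estimate which is optimal up to multiplying $\|\mu\|$ by a constant (Theorem \ref{T2}). We also prove the fractional counterpart of \eqref{local} (Theorem \ref{T3}), and find the best leading constant on manifolds with a spectral gap (Theorem \ref{T4}).

Symmetrization is not a usable tool here. Already in $\RR^N$, concentration comparison fails for $s<1<m$ \cite{VV}, and we shall see that the Dirac mass is not the worst datum. We compare potentials instead. As in \cite{V}, the solution fills a ball whose radius grows like $\log t$, and the barriers are modelled on horospherical waves. The position of the front is read from the initial potential. A displacement of the front is felt at depth $z$ after a delay, in the variable $\log t$, of order $\log z$, with Gaussian spread of order $\sqrt{\log z}$. The delay contributes to the second term of our expansion, and the spread produces the third.

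Section \ref{S2} contains the definitions and the statements. Section \ref{S3} contains a maximum principle for potentials and the barriers. The smoothing effects are proved in Section \ref{S4}, and existence and uniqueness in Section \ref{S5}. The Appendix collects the facts about the Green function that we use.

\section{Preliminaries and main results}\label{S2}

\subsection{Weak dual solutions}
Fix $o\in\hn$ and write $r=r(x)=d(x,o)$ and $B_\varrho=B_\varrho(o)$. We set
\begin{gather*}
n=N-1,\qquad\alpha=\frac1{m-1},\qquad q=s\alpha,\qquad p=q+s=mq,\qquad\vartheta=\frac1{2s+N(m-1)},\\
L=(-\Delta)^s,\qquad T_\sigma=e^{-\sigma L},\qquad G=L^{-1}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{t\Delta}\,dt=\int_0^\infty T_\sigma\,d\sigma .
\end{gather*}
Unless stated otherwise, $c,C>0$ and the constants implicit in $O(\cdot)$ and $\asymp$ depend only on $N,m,s$. With $d=d(x,y)$, the kernel of $G$ satisfies (see the Appendix)
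\begin{equation}\label{green}
G(x,y)\asymp d^{2s-N}\quad(d\le1),\qquad G(x,y)\asymp G_*(d):=(1+d)^{s-1}e^{-nd}\quad(d\ge1).
\end{equation}
Hence $G$ maps $L^1\cap L^\infty$ into continuous functions vanishing at infinity, and
\begin{equation}\label{avg}
\int_{B_1(x)}G\mu\asymp G_*\mu(x):=\int G_*(d(x,y))\,d\mu(y).
\end{equation}
Let $\MG$ be the set of nonnegative Radon measures with $G_*\mu(o)<\infty$. Then $G\mu\in L^1_{loc}$ for $\mu\in\MG$, while $G\mu\equiv\infty$ for every other nonnegative Radon measure.

\begin{defi}\label{WDS}
Let $\mu\in\MG$ and $0<T\le\infty$. A measurable function $u\ge0$ is a \emph{weak dual solution} (WDS) of \eqref{FPME} on $(0,T)$ if
\[
Gu(t)=U(t):=G\mu-\int_0^tu^m(t')\,dt'\qquad\text{a.e. in }(0,T)\times\hn .
\]
We call $U$ the potential of $u$.
\end{defi}

The nonnegative weak dual solutions of \cite{BBGG,BBGM} satisfy $Gu\in C([0,T);L^1_{loc})$ and $\partial_tGu=-u^m$. They are therefore covered by this definition.

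We use the following known facts; see \cite[Theorem 2.2 and Section 5.1]{BBGG} and \cite{BBGM}. For $0\le u_0\in L^1\cap L^\infty$ the $L^1$ mild solution is a WDS. It depends monotonically on $u_0$, and its $L^1$ and $L^\infty$ norms do not increase. The function $t\mapsto t^\alpha u(t,x)$ is nondecreasing (the B\'enilan--Crandall estimate), and
\begin{equation}\label{short}
\|u(t)\|_\infty\le C\,t^{-N\vartheta}\|u_0\|_1^{2s\vartheta}\qquad\text{for all }t>0 .
\end{equation}

Finally, let $\Phi_1(r)\asymp(1+r)e^{-nr/2}$ be the radial ground state of $-\Delta$ with $\Phi_1(0)=1$. For $\Phi\equiv1$ or $\Phi=\Phi_1$ we set, as in \cite{BBGG},
\[
\|\mu\|_\Phi=\sup_{x\in\hn}\int\Phi(d(x,y))\,d\mu(y).
\]

\subsection{Main results}

\begin{thm}[Existence and uniqueness]\label{T1}
For every $\mu\in\MG$ there is a WDS $u$ on $(0,\infty)$, and every WDS with datum $\mu$ on an interval $(0,T)$ coincides with it a.e. Moreover:
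\begin{itemize}
\item[(i)] $t\mapsto t^\alpha u(t,x)$ is nondecreasing;
\item[(ii)] $\mu\le\mu'$ implies $u\le u'$, and $G\mu\le G\mu'$ implies $U\le U'$;
\item[(iii)] if $\mu$ is finite, then $\|u(t)\|_1=\mu(\hn)$, and \eqref{short} holds with $\mu(\hn)$ in place of $\|u_0\|_1$.
\end{itemize}
\end{thm}

We always take the version of $u$ which is left continuous in $t$. For it, $Gu(t)=U(t)$ for every $t>0$. Define
\[
D=\frac{\Gamma'(p)}{\Gamma(p)}-\frac{\Gamma'(q)}{\Gamma(q)}>0,\qquad a=\Big(\frac{\alpha\,\Gamma(1+q)}{n^s\,\Gamma(1+p)}\Big)^{\alpha},\qquad K=a\Big(\frac\alpha n\Big)^q,
\]
and
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
&K_\Phi&\beta_\Phi&\gamma_\Phi\\\hline
\Phi\equiv1&K&(m-1)\frac{1-s}D&(m-1)\frac{1-s}2\\
\Phi=\Phi_1&2^qK&(m-1)\big(1+\frac{2-s}{2D}\big)&\frac{m-1}2
\end{array}
\]

\begin{thm}[Optimal smoothing effects]\label{T2}
Let $\Phi\equiv1$ or $\Phi=\Phi_1$. As $t\to\infty$,
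\begin{equation}\label{main}
\sup_{\|\mu\|_\Phi\le1}\|u(t)\|_\infty=\frac{K_\Phi}{t^{\alpha}}\Big(\log t-\beta_\Phi\log\log t-\gamma_\Phi\log\log\log t+O(1)\Big)^{q}.
\end{equation}
The same holds if the supremum is restricted to bounded radial functions.
\end{thm}

If $u$ is a solution, so is $\lambda u(\lambda^{m-1}t)$. Thus \eqref{main} bounds every solution with $\|\mu\|_\Phi<\infty$, once $t$ is replaced by $t\|\mu\|_\Phi^{m-1}$ inside the logarithms. A change of $\|\mu\|_\Phi$ by a constant factor only affects the term $O(1)$.

\begin{thm}[Large-time behaviour]\label{T3}
Let $\mu\neq0$ have compact support, and put
\[
z=\frac{\alpha\log t-(1-s)\log\log t}{n}-r(x).
\]
There is $z_2>1$ such that, for all large $t$ and a.e.\ $x$,
\begin{equation}\label{profile}
t^\alpha u(t,x)=a\Big(z-\frac{1-s}{nD}\log z+O(1)\Big)^q\quad\text{if }z\ge z_2,\qquad t^\alpha u(t,x)\le Ce^{nz/m}\quad\text{if }z\le z_2 .
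\end{equation}
Here the constants also depend on $\mu$. In particular,
\begin{equation}\label{cpt}
\|u(t)\|_\infty=\frac K{t^\alpha}\Big(\log t-(m-1)(1-s)\Big(1+\frac1D\Big)\log\log t+O(1)\Big)^q .
\end{equation}
For every finite measure $\mu\ne0$, with compact support or not,
\begin{equation}\label{limit}
\lim_{t\to\infty}t^\alpha(\log t)^{-q}\,\|u(t)\|_\infty=K .
\end{equation}
\end{thm}

\begin{rem}
(i) The coefficient of $\log\log t$ is more negative in \eqref{cpt} than in \eqref{main} with $\Phi\equiv1$. Hence, at all large times, the fundamental solution is not the highest solution of its mass. If we formally set $s=1$, the corrections in these two formulas vanish, $a^{m-1}=1/(mn)$, and \eqref{profile} agrees with \eqref{local}.

(ii) We do not determine whether the $O(1)$ terms converge, and we do not claim that the tail bound in \eqref{profile} is sharp.

(iii) The remaining large-time estimate of \cite{BBGG,BBGM} is the rate $t^{-1/m}$ for Green-weighted data. It cannot be improved; see Remark \ref{Rgreen}.
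\end{rem}

The leading term of the upper bound needs much less geometry.

\begin{thm}\label{T4}
Let $M$ satisfy the standing assumption of \cite{BBGM}: it is complete, connected and noncompact, its Ricci curvature is bounded below, and $\lambda_1(\Omega)\ge c|\Omega|^{-2/N}$ for all relatively compact open sets $\Omega$. Assume that $\Lambda:=\inf\operatorname{spec}(-\Delta_M)>0$. For every $\ep>0$ there is $t_\ep$ such that the solution constructed in \cite{BBGM} with datum $0\le u_0\in L^1(M)$ satisfies
\[
\|u(t)\|_\infty\le(1+\ep)\,K\Big(\frac{n^2}{4\Lambda}\Big)^q\,t^{-\alpha}\big[\log\big(t\|u_0\|_1^{m-1}\big)\big]^q\qquad\text{if }t\|u_0\|_1^{m-1}\ge t_\ep .
\]
\end{thm}

On $\hn$ we have $\Lambda=n^2/4$, so by \eqref{limit} the constant is optimal.

\section{Fundamental estimates for weak dual solutions}\label{S3}

\subsection{A maximum principle for potentials}
The next lemma requires no continuity in space. Its proof follows the lines of the Lewy--Stampacchia inequality for obstacle problems.

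\begin{lem}\label{MP}
Let $Z\in W^{1,1}(t_0,t_1;L^1(B))$ for every ball $B$. Suppose that $Z(t)=Gf(t)$ with $G|f(t)|\in L^1_{loc}$ for a.e.\ $t$, and that $f_+$ is bounded on $(t_0,t_1)\times B$ for every ball $B$. Assume that
\begin{itemize}
\item[(a)] $Z(t_0)\le0$, and for every $\ep>0$ there is a ball outside which $Z\le\ep$ at all times;
\item[(b)] $\partial_tZ\le0$ a.e.\ on $\{Z>0\}\cap\{f>0\}$.
\end{itemize}
Then $Z\le0$.
\end{lem}

\begin{proof}
\textbf{Step 1.} We recall the classical domination principle. Let $g_1,g_2\ge0$ have locally integrable potentials. If $Gg_1\le Gg_2+\ep$ a.e.\ on $\{g_1>0\}$, then this inequality holds a.e.\ in $\hn$.

To see it, we may truncate $g_1$ and assume that it is bounded with compact support. Put $\phi=Gg_1\in L^2$ and $\psi=(\phi-Gg_2-\ep)_+$, so that $\psi g_1=0$. Since $T_\sigma(Gg_2+\ep)\le Gg_2+\ep$, we have $\psi-T_\sigma\psi\le\phi-T_\sigma\phi$ on $\{\psi>0\}$. As $L\ge(n^2/4)^s$, it follows that for $\sigma\to0$
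\[
c\,\sigma\|\psi\|_2^2\le\langle\psi,\psi-T_\sigma\psi\rangle\le\langle\psi,\phi-T_\sigma\phi\rangle=\sigma\langle\psi,g_1\rangle+o(\sigma)=o(\sigma).
\]
Hence $\psi=0$.

\textbf{Step 2.} Fix $\ep>0$, a ball $B$ as in (a), and a bound $k$ for $f_+$ on $(t_0,t_1)\times B$. Set
\[
J_t(\nu)=2\int\nu\,(Z(t)-\ep)-\int\nu\,G\nu,\qquad J(t)=\sup_{0\le\nu\le k1_B}J_t(\nu).
\]
Then $J\ge0$ and $J(t_0)=0$. Also $J$ is absolutely continuous, because $|J(t)-J(t')|\le2k\|Z(t)-Z(t')\|_{L^1(B)}$.

For a.e.\ $t$, let $\nu_t$ maximize $J_t$ over the smaller set $0\le\nu\le f_+(t)1_B$. It exists by weak$^*$ compactness and concavity. The optimality conditions are
\[
G\nu_t\ge Z-\ep\ \text{ a.e. on }\{\nu_t<f_+\},\qquad G\nu_t\le Z-\ep\ \text{ a.e. on }\{\nu_t>0\},
\]
the first being trivial outside $B$. The first condition says that $G(f_+-\nu_t)\le Gf_-+\ep$ on $\{f_+-\nu_t>0\}$. By Step 1, $G\nu_t\ge Z-\ep$ a.e., with equality on $\{\nu_t>0\}$. Thus, for all $0\le\nu\le k1_B$,
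\[
J_t(\nu)\le2\int\nu\,G\nu_t-\int\nu\,G\nu\le\int\nu_t\,G\nu_t=J_t(\nu_t).
\]
So $J(t)=J_t(\nu_t)$, while $J(t')\ge J_{t'}(\nu_t)$ for every $t'$. At a.e.\ $t$ both $J$ and $Z$ are differentiable, and therefore $J'(t)=2\int\nu_t\,\partial_tZ$. This is nonpositive by (b), since $\{\nu_t>0\}\subset\{Z>0\}\cap\{f>0\}$. Hence $J\equiv0$, $\nu_t=0$ and $Z\le\ep$.
\end{proof}

Theorem \ref{T1} is deduced from this lemma in Section \ref{S5}, independently of what follows. We use it freely from now on.

\subsection{Local estimates}
Put $\tau=\log t$, $v=t^\alpha u$ and $V=t^\alpha U=Gv$. Then
\begin{equation}\label{eqV}
\partial_\tau V=\alpha V-v^m,\qquad 0\le V\le e^{\alpha\tau}G\mu,
\end{equation}
and $v$ is nondecreasing in $\tau$. Integrating $\partial_\tau(e^{-\alpha\tau}V)=-e^{-\alpha\tau}v^m$ over $(\tau-1,\tau)$ and over $(\tau,\infty)$, we get a form of the fundamental estimates of \cite{BV,BBGG}:
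\begin{equation}\label{vV}
\alpha\,\frac{V(\tau-1)-e^{-\alpha}V(\tau)}{1-e^{-\alpha}}\le v^m(\tau)\le\alpha V(\tau).
\end{equation}
The next lemma localizes the smoothing argument of \cite{BBGG}. Let $\sigma_0=2sm\vartheta\in(0,1)$.

\begin{lem}\label{up}
If $0\le f\in L^1\cap L^\infty$ and $f^m\le\alpha Gf$, then $Gf\le C\big((G_*f)^{\sigma_0}+G_*f\big)$.
\end{lem}

\begin{proof}
Fix $x$. Put $E=G_*f(x)$ and $S=\sup_ye^{-Nd(x,y)}Gf(y)<\infty$, and note that $G_*f(y)\le e^{Nd(x,y)}E$. For $0<\delta\le1$, \eqref{green} gives
\[
Gf(y)\le C\delta^{2s}\|f\|_{L^\infty(B_1(y))}+C\delta^{2s-N}G_*f(y).
\]
Hence $S\le C\delta^{2s}S^{1/m}+C\delta^{2s-N}E$. Young's inequality yields $S\le C(\delta^{2sm\alpha}+\delta^{2s-N}E)$. Take $\delta=\min\{1,E\}^{(m-1)\vartheta}$.
\end{proof}

\begin{lem}\label{low}
Let $\varrho\ge1$ and $G\mu\ge\lambda_0>0$ on $B_\varrho(x_0)$. Then
\[
U(t)\ge\big(\lambda_0^{1-m}+C\varrho^{-sm}t\big)^{-\alpha}\qquad\text{a.e. on }B_{\varrho/2}(x_0).
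\]
\end{lem}

\begin{proof}
Take $\zeta\in C_c^\infty(B_\varrho(x_0))$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{\varrho/2}(x_0)$ and $|\Delta\zeta|\le C/\varrho$. We have $L\zeta=c\int_0^\infty(\zeta-e^{t\Delta}\zeta)\,t^{-1-s}dt$ and $|\zeta-e^{t\Delta}\zeta|\le\min\{1,Ct/\varrho\}$. Hence $|L\zeta|\le C\varrho^{-s}$.

Let $\phi=\zeta^k$ with an integer $k\ge m\alpha$. By convexity $L\phi\le k\zeta^{k-1}L\zeta$, so $(L\phi)_+^m\le C\varrho^{-sm}\phi$. Let $\lambda$ solve $\lambda'=-C\varrho^{-sm}\lambda^m$ with $\lambda(0)=\lambda_0$. Lemma \ref{MP} applies to $Z=\lambda\phi-U$ and $f=\lambda L\phi-u$, and gives $U\ge\lambda\phi$.
\end{proof}

\subsection{Fronts and barriers}
Fix $\theta\in\{n,n/2\}$ and set
\[
\kappa=\frac1D\Big(\frac1\theta-\frac sn\Big),\qquad A=\frac{a^m}\alpha=\frac{a\,\Gamma(1+q)}{n^s\,\Gamma(1+p)},\qquad\theta_0=\frac{\sigma_0n}4 .
\]
We call $g:\RR\to(0,2]$ \emph{admissible} if
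\[
|\log g(r)-\log g(r')|\le3\log(1+|r-r'|)\qquad\text{for all }r,r'\in\RR .
\]
The function $e^{-\theta r}g(r)$ will be compared with the initial potential. \emph{All constants below are independent of $g$.}

The \emph{front} $R(\tau)$ is the largest solution of $e^{\alpha\tau-\theta R}g(R)=1$. It is increasing in $\tau$. Put
\[
z=R(\tau)-r,\qquad\Theta(\tau)=R(\tau)-\frac{\alpha\tau}\theta=\frac1\theta\log g(R(\tau)).
\]
Admissibility gives $\Theta\le C$ and
\begin{gather}
1+|R(\tau)-R(\tau')|\asymp1+|\tau-\tau'|,\qquad|\Theta(\tau)-\Theta(\tau')|\le C\log(2+|\tau-\tau'|),\label{Rlip}\\
(1+|z|)^{-3}e^{\theta z}\le e^{\alpha\tau-\theta r}g(r)\le(1+|z|)^3e^{\theta z}.\label{gz}
\end{gather}

Let $\xi>0$ be a random variable with density proportional to $e^{-q\xi}(1-e^{-\xi})^{s-1}$. Thus $e^{-\xi}$ has the Beta$(q,s)$ law, and $\EE\xi=D$. By the binomial series, the density is a nontrivial mixture of exponential densities. The Cauchy--Schwarz inequality then gives $\EE\xi^2>2D^2$, so that
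\[
\varsigma:=\frac{\EE\xi^2-2D^2}{\alpha^2D^3}>0 .
\]
For functions $\eta(\tau,y)$ on $\RR^2$ define
\[
P\eta(\tau,y)=\EE\,\eta(\tau,y-\xi),\qquad\mathcal L\eta=\alpha^{-1}P\partial_\tau\eta+\eta-P\eta .
\]
The operator $\mathcal L$ will describe how a displacement of the front reaches the depth $z=e^y$. Let $\langle y\rangle$ be smooth and nondecreasing, equal to $1$ for $y\le0$ and to $y$ for $y\ge2$. With $\mathcal N$ a standard Gaussian variable, set
\begin{equation}\label{sharp}
\Ts(\tau,y)=\EE\,\Theta(\hat\tau),\qquad\hat\tau=\tau-\frac y{\alpha D}+\sqrt{\varsigma\langle y\rangle}\;\mathcal N .
\end{equation}

\begin{lem}\label{lin}
The first and second derivatives of $\Ts$ are bounded, and $\Ts(\tau,0)=\Theta(\tau)+O(1)$. The functions $\eta_\pm=\Ts\mp\langle y\rangle^{-1/4}$ satisfy $\pm\mathcal L\eta_\pm\ge c\,y^{-5/4}$ for $y\ge C$.
\end{lem}

\begin{proof}
The function $\varphi(\chi,y)=\EE\,\Theta(\chi+\sqrt{\varsigma y}\,\mathcal N)$ solves $\varphi_y=\frac\varsigma2\varphi_{\chi\chi}$. Subtracting $\Theta(\chi)$, differentiating the Gaussian kernel and using \eqref{Rlip}, we get
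\[
|\partial_\chi^j\varphi|\le C_j\,y^{-j/2}\log(2+y)\qquad(j\ge1,\ y\ge1).
\]
Also $\varphi(\chi,1)=\Theta(\chi)+O(1)$. Since $\Ts(\tau,y)=\varphi(\chi,\langle y\rangle)$ with $\chi=\tau-y/(\alpha D)$, the first two claims follow.

Let $y$ be large. The event $\xi>y/2$ contributes an exponentially small amount to $\mathcal L\Ts$, since $\Ts$ is Lipschitz. For $\xi\le y/2$, Taylor's formula gives, up to errors $O((1+\xi^3)y^{-3/2}\log y)$,
\begin{align*}
\Ts(\tau,y-\xi)&=\varphi+\frac\xi{\alpha D}\varphi_\chi+\Big(\frac{\xi^2}{2\alpha^2D^2}-\frac{\varsigma\xi}2\Big)\varphi_{\chi\chi},\\
\partial_\tau\Ts(\tau,y-\xi)&=\varphi_\chi+\frac\xi{\alpha D}\varphi_{\chi\chi}.
\end{align*}
In $\mathcal L\Ts$ the terms in $\varphi_\chi$ cancel. The coefficient of $\varphi_{\chi\chi}$ is
\[
\frac1{\alpha^2}-\frac{\EE\xi^2}{2\alpha^2D^2}+\frac{\varsigma D}2=0 .
\]
So $\mathcal L\Ts=O(y^{-3/2}\log y)$. On the other hand, $\mathcal L(-\langle y\rangle^{-1/4})=\frac D4y^{-5/4}+O(y^{-9/4})$.
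\end{proof}

For $z\ge1$ define
\[
\Xi(\tau,z)=z-\kappa\log z+\Ts(\tau,\log z)-\Theta(\tau).
\]
This function is Lipschitz in $z$, and $\Xi=z+O(1+\log z)$. For $z=R(\tau)-r$ it reads
\begin{equation}\label{Xi}
\Xi(\tau,z)=\frac{\alpha\tau}\theta-r-\kappa\log z+\Ts(\tau,\log z).
\end{equation}

\begin{lem}[Barriers]\label{bar}
Let $k\in\RR$, and put
\[
\hat R(\tau)=\frac{\alpha\tau}\theta+\Ts(\tau,0)+k,\qquad\hat z=\hat R(\tau)-r=z+k+O(1).
\]
There are functions $w_\pm(\tau,x)$ and $W_\pm=Gw_\pm$, with $w_\pm$ and $G|w_\pm|$ locally bounded and $W_\pm$ of class $C^1$ in $\tau$, which have the following properties. All constants, including $z_0,z_1>1$, are independent of $k$.
\begin{itemize}
\item[(a)] If $\hat z\ge z_0$, then $w_\pm>0$ and
\[
\pm\big(\partial_\tau W_\pm-\alpha W_\pm+w_\pm^m\big)\ge0,\qquad W_\pm=A\big(\Xi(\tau,\hat z)+O(1)\big)^p .
\]
\item[(b)] $W_+\ge ce^{\theta_0\hat z}$ if $\hat z\le0$, and $W_+\ge c(1+\hat z)^p$ if $\hat z\ge0$.
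\item[(c)] $W_-\le0$ if $\hat z\le-z_1$, and $W_-\le C$ if $\hat z\le z_0$.
\end{itemize}
\end{lem}

\begin{proof}
In this proof we write $z$ for $\hat z$, and we often omit the sign $\pm$.

\textbf{Step 1: construction.} Set
\[
h(\tau,y)=\eta_\pm(\tau,y)-\Ts(\tau,0)-\kappa y,\qquad f^0(\tau,z)=a\big(z^q+qz^{q-1}h(\tau,\log z)\big)1_{\{z>0\}} .
\]
By Lemma \ref{lin}, $|h|\le C(1+|y|)$, and the first and second derivatives of $h$ are bounded. Choose $z_*\ge1$ such that $f^0\ge az^q/2$ for $z\ge z_*$. Let $0\le\psi\le1$ be smooth, equal to $0$ for $z\le z_*$ and to $1$ for $z\ge z_*+1$. Define
\[
f_\pm=\psi f^0\pm(1-\psi)e^{\theta_0z},\qquad H=n^{-s}I^sf,\qquad I^sf(z)=\frac1{\Gamma(s)}\int_{-\infty}^z(z-z')^{s-1}f(z')\,dz' .
\]
Let $Y$ and $X$ be the random variables of Lemma \ref{horo}. They are nonnegative, their laws depend only on $x$, their tails are bounded by $Ce^{-ny/2}$, and $\EE X=\EE Y+s/n$. By that lemma,
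\[
w(\tau,x):=\EE f(\tau,z+Y)\qquad\text{has potential}\qquad W(\tau,x)=\EE H(\tau,z+X).
\]
The function $f$ is smooth. Together with its first derivatives it decays exponentially as $z\to-\infty$ and grows polynomially as $z\to\infty$. This gives the stated regularity.

\textbf{Step 2: proof of (a).} The substitution $z'=ze^{-\xi}$ gives the exact formula
\[
n^{-s}I^sf^0=Az^p+Ap\,z^{p-1}(Ph)(\tau,\log z).
\]
The difference $f-f^0$ and its $\tau$-derivative vanish for $z\ge z_*+1$ and are bounded in $L^1(dz)$. For large $z$ they therefore contribute $O(z^{s-1})=O(z^{p-1-q})$ to $H$, $H_z$ and $H_\tau$.

Let $\delta=\min\{q,1/2\}$, and evaluate $h$, $Ph$ and their derivatives at $(\tau,\log z)$. Expanding in $X$ and $Y$, whose moments are uniformly bounded, we find for large $z$
\begin{align*}
W&=Az^p+Ap\,z^{p-1}\big(\EE Y+\tfrac sn+Ph\big)+O(z^{p-1-\delta}),\\
\partial_\tau W&=Ap\,z^{p-1}\big(\hat R'+Ph_\tau\big)+O(z^{p-1-\delta}),\\
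w^m&=\alpha Az^p+\alpha Ap\,z^{p-1}\big(\EE Y+h\big)+O(z^{p-1-\delta}).
\end{align*}
In the last line we used $a^m=\alpha A$ and $mq=p$. The first line gives the formula for $W$ in (a), since $Ph=h+O(1)$.

Next, $\hat R'+Ph_\tau=\alpha/\theta+P\partial_\tau\eta_\pm$ and $Ph-h=P\eta_\pm-\eta_\pm+\kappa D$. Since $\kappa D=1/\theta-s/n$, we obtain
\[
\partial_\tau W-\alpha W+w^m=\alpha Ap\,z^{p-1}\big[\mathcal L\eta_\pm(\tau,\log z)+O(z^{-\delta})\big].
\]
By Lemma \ref{lin}, the bracket has the required sign for $z\ge z_0$ if $z_0$ is large.

\textbf{Step 3: proof of (b) and (c).} We have $f_+\ge ce^{\theta_0z}$ for $z\le0$ and $f_+\ge c(1+z)^q$ for $z\ge0$. Hence $H_+$ satisfies the bounds in (b). So does $W_+$, because the minorant is nondecreasing and $X\ge0$.

Similarly, $H_-=-ce^{\theta_0z}$ for $z\le0$, and $H_-\le C(1+z)^p$ for $z\ge0$. Thus $W_-\le C$ for $z\le z_0$. For $z<0$,
\[
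W_-\le-ce^{\theta_0z}\,\PP(X\le|z|)+Ce^{nz/2}.
\]
This is negative for large $|z|$, since $\theta_0<n/2$.
\end{proof}

We can now show that the front determines the potential behind it.

\begin{prop}\label{key}
Let $g$ be admissible, $z=R(\tau)-r$ and $C_1>0$. There are $C$ and $z_2$, depending only on $N,m,s,C_1$, such that the following hold for $\tau\ge0$, a.e.\ on $\{z\ge z_2\}$.
\begin{itemize}
\item[(i)] Let $\mu$ be finite. Let $(\tilde\mu,\tilde v,\tilde V)$ be either $(\mu,v,V)$ or its average over the rotations about $o$. If $G_*\tilde\mu\le C_1e^{-\theta r}g(r)$, then $\tilde V\le A\,(\Xi(\tau,z)+C)^p$.
\item[(ii)] If $\mu\in\MG$ and $G\mu\ge C_1^{-1}e^{-\theta r}g(r)$, then $V\ge A\,(\Xi(\tau,z)-C)^p$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By \eqref{eqV}, \eqref{vV} and Jensen's inequality,
\[
\tilde V=G\tilde v\le e^{\alpha\tau}G\tilde\mu,\qquad\tilde v^m\le\alpha\tilde V,\qquad\partial_\tau\tilde V\le\alpha\tilde V-\tilde v^m .
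\]
By \eqref{avg}, $G_*\tilde v\le Ce^{\alpha\tau-\theta r}g(r)$. Lemma \ref{up} and \eqref{gz} then give $\tilde V(0)\le C'$ everywhere, and $\tilde V\le C'e^{\theta_0z}$ on $\{z\le0\}$, because $\theta_0<\sigma_0\theta$.

By Lemma \ref{bar}(b) we can fix $k$, depending only on $N,m,s,C_1$, so large that $W_+\ge C'\min\{1,e^{\theta_0z}\}$ everywhere and $\hat z\ge z_0$ on $\{z\ge0\}$. Let $Z=e^{-\alpha\tau}(\tilde V-W_+)$. Then $Z\le0$ at $\tau=0$ and on $\{z\le0\}$. Where $Z>0$ and $\tilde v>w_+$, Lemma \ref{bar}(a) gives
\[
\partial_\tau Z\le e^{-\alpha\tau}(w_+^m-\tilde v^m)\le0 .
\]
Lemma \ref{MP}, applied on bounded $\tau$-intervals, yields $\tilde V\le W_+$. Since $\hat z=z+k+O(1)$ and $\Xi$ is Lipschitz in $z$, the claim follows.

(ii) By \eqref{gz}, $e^{\alpha\tau}G\mu\ge c(1+|z|)^{-3}e^{\theta z}$. Apply Lemma \ref{low} with $\varrho=z/2$. It shows that $V\to\infty$ as $z\to\infty$, at a rate depending only on $N,m,s,C_1$. Recall also that $R(0)\le C$.

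By Lemma \ref{bar}(c) we can therefore fix a negative $k$ such that $\hat z\le-z_1$ everywhere at $\tau=0$, and $V\ge W_-$ on $\{\hat z\le z_0\}$. Let $Z=e^{-\alpha\tau}(W_--V)$. Where $Z>0$ and $w_->v$, we have $\partial_\tau Z\le e^{-\alpha\tau}(v^m-w_-^m)\le0$. Lemma \ref{MP} gives $V\ge W_-$, and we conclude as before.
\end{proof}

\section{Proofs of the smoothing effects}\label{S4}

We start with an observation. Suppose that $g(0)\ge1$. Then $R(0)=O(1)$ by \eqref{gz}, so $1+|R(\tau)|\asymp1+|\tau|$ by \eqref{Rlip}. For $\hat\tau$ as in \eqref{sharp} and large $\tau$, it follows that
\begin{equation}\label{Elog}
\EE\log(1+|R(\hat\tau)|)=\log\tau+O(1)\qquad\text{if }0\le y\le\log\tau+C .
\end{equation}
The upper bound is Jensen's inequality. The lower bound holds because $\PP(\hat\tau<\tau/2)\le C/\tau$.

\subsection{Proof of Theorem \ref{T2}}
Set
\[
(\theta,b,j)=(n,\,0,\,1-s)\ \text{ if }\Phi\equiv1,\qquad(\theta,b,j)=(n/2,\,1,\,2)\ \text{ if }\Phi=\Phi_1,
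\]
and $j_*=\min\{j,1\}$. Then $K_\Phi=a(\alpha/\theta)^q$, $\beta_\Phi=(b+\theta\kappa)/\alpha$ and $\gamma_\Phi=j_*/(2\alpha)$. Put
\[
Q(\tau)=\frac{\alpha\tau}\theta-\Big(\kappa+\frac b\theta\Big)\log\tau-\frac{j_*}{2\theta}\log\log\tau .
\]
The statement is that $\sup\|v(\tau)\|_\infty=a(Q(\tau)+O(1))^q$.

\medskip\noindent\textbf{The upper bound.} We prove that, for $\|\mu\|_\Phi\le1$ and $\tau\ge C$,
\begin{equation}\label{Vup}
\|V(\tau)\|_\infty\le A\,(Q(\tau)+C)^p .
\end{equation}
By \eqref{vV}, this gives the upper bound in \eqref{main}. The potentials of the solutions with data $1_{B_k}\mu$ increase to $U$ (see Step 1 of Section \ref{S5}), so we may assume that $\mu$ is finite. Then $V(\tau)$ is continuous. Since $o$ is arbitrary, it suffices to estimate $V(\tau,o)$.

Let $\pi$ be $\delta_0$ plus the image of the measure $\Phi(r(y))\,d\mu(y)$ under $y\mapsto r(y)$. Its mass is at most $2$. The function
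\[
g(r)=(1+|r|)^{-b}\int(1+|r-\rho|)^{-j}\,d\pi(\rho)
\]
is admissible, and $g(0)\ge1$. For $r,\rho\ge0$,
\[
(1+|r-\rho|)^{s-1}e^{-n\max\{r,\rho\}}\le C\,\Phi(\rho)\,e^{-\theta r}(1+r)^{-b}(1+|r-\rho|)^{-j}.
\]
This is clear for $\Phi\equiv1$. For $\Phi_1$ it follows from $2\max\{r,\rho\}=r+\rho+|r-\rho|$. By Lemma \ref{mean}, the rotational average $\tilde\mu$ therefore satisfies $G_*\tilde\mu\le Ce^{-\theta r}g(r)$.

Proposition \ref{key}(i) and \eqref{Xi} give, with $y=\log R(\tau)=\log\tau+O(1)$,
\begin{equation}\label{atO}
V(\tau,o)=\tilde V(\tau,o)\le A\Big(\frac{\alpha\tau}\theta-\kappa\log\tau+\Ts(\tau,y)+C\Big)^p .
\end{equation}
By Jensen's inequality and \eqref{Elog},
\[
\theta\,\Ts(\tau,y)=\EE\log g(R(\hat\tau))\le-b\log\tau+C+\log\int\EE\,(1+|R(\hat\tau)-\rho|)^{-j}\,d\pi(\rho).
\]
The density of $\hat\tau$ is at most $Cy^{-1/2}$. By \eqref{Rlip}, $\PP(|R(\hat\tau)-\rho|\le\lambda)\le C(1+\lambda)y^{-1/2}$ for all $\rho$ and all $\lambda\ge0$. As $j\neq1$, it follows that
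\[
\EE\,(1+|R(\hat\tau)-\rho|)^{-j}\le C\int_0^\infty\frac{\min\{1,(1+\lambda)y^{-1/2}\}}{(1+\lambda)^{j+1}}\,d\lambda\le Cy^{-j_*/2}.
\]
Inserting this into \eqref{atO} proves \eqref{Vup}.

\medskip\noindent\textbf{The lower bound.} Fix a large $\tau_*$ and set
\begin{gather*}
\ell=\sqrt{\log\tau_*},\qquad\tau_0=\tau_*-\frac{\log\tau_*}{\alpha D},\qquad r_0=\frac{\alpha\tau_0-b\log\tau_*}\theta,\\
g(r)=\ell^{-j_*}(1+|r|)^{-b}\Big(1+\frac{|r-r_0|}\ell\Big)^{-2},\qquad u_0=c_0\big(1_{B_1}+\ell^{\,j_*-1}e^{-\theta r}g(r)\big).
\end{gather*}
The function $g$ is admissible. Since $\Phi(r)\sinh^nr\le C(1+r)^be^{\theta r}$, we have
\[
\int u_0\,\Phi\le Cc_0\Big(1+\int_\RR\Big(1+\frac{|r-r_0|}\ell\Big)^{-2}\frac{dr}\ell\Big)\le Cc_0 .
\]
The mean of $\Phi_1(d(x,\cdot))$ over the sphere $\partial B_\rho$ equals $\Phi_1(r(x))\Phi_1(\rho)\le C\Phi_1(\rho)$. Hence $\|u_0\|_\Phi\le1$ in both cases, for a small $c_0$ independent of $\tau_*$.

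We claim that
\begin{equation}\label{U0low}
Gu_0\ge c\,e^{-\theta r}g(r).
\end{equation}
If $\Phi=\Phi_1$, then $j_*=1$ and it is enough to integrate over $B_1(x)$. Let $\Phi\equiv1$. For $r\le\ell+1$, the term $1_{B_1}$ gives $Gu_0\ge c(1+r)^{s-1}e^{-nr}\ge c\,e^{-nr}g(r)$. For $r\ge\ell+1$, Lemma \ref{mean} gives
\[
Gu_0\ge c\,\ell^{-s}e^{-nr}\int_{r-\ell}^r(1+r-\rho)^{s-1}g(\rho)\,d\rho\ge c\,e^{-nr}g(r).
\]
This proves \eqref{U0low}.

We have $e^{\alpha\tau_0-\theta r_0}g(r_0)\asymp\ell^{-j_*}$, so \eqref{gz} gives $|R(\tau_0)-r_0|\le C\ell$. Let $\tau\in\{\tau_*-1,\tau_*\}$ and $x\in B_1$. Then $z\asymp\tau_*$ by \eqref{Rlip}, and $y=\log z=\ell^2+O(1)$. Hence $|\hat\tau-\tau_0|\le C\ell(1+|\mathcal N|)$, and therefore $|R(\hat\tau)-r_0|\le C\ell(1+|\mathcal N|)$. Consequently
\[
\theta\,\Ts(\tau,y)=\EE\log g(R(\hat\tau))\ge-j_*\log\ell-b\log\tau_*-C .
\]
By Proposition \ref{key}(ii) and \eqref{Xi}, $V(\tau)\ge A(Q(\tau_*)-C)^p$ a.e.\ on $B_1$. We use this at $\tau=\tau_*-1$, and \eqref{Vup} at $\tau=\tau_*$, in the first inequality of \eqref{vV}. The result is
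\[
v^m(\tau_*)\ge\alpha A\,Q(\tau_*)^p-C\,Q(\tau_*)^{p-1}\qquad\text{a.e. on }B_1 .
\]
Thus $\|v(\tau_*)\|_\infty\ge a(Q(\tau_*)-C)^q$. The datum $u_0$ is bounded and radial, so the proof is complete.\qed

\subsection{Proof of Theorem \ref{T3}}
Here the constants may depend on $\mu$. Take $\theta=n$ and $g(r)=(1+|r|)^{s-1}$, so that $\kappa=(1-s)/(nD)$. Since $\mu\ne0$ has compact support,
\[
G_*\mu\le Ce^{-nr}g(r),\qquad G\mu\ge c\,e^{-nr}g(r).
\]
We have $R(\tau)=(\alpha\tau-(1-s)\log\tau)/n+O(1)$. So the variable $z$ of Section \ref{S3} differs from that of the statement by $O(1)$. By \eqref{Elog},
\[
\Ts(\tau,\log z)=-\frac{1-s}n\log\tau+O(1)\qquad\text{for }1\le z\le R(\tau).
\]
Both parts of Proposition \ref{key} apply. They give, for large $\tau$ and large $z$,
\[
V=A\,(z-\kappa\log z+O(1))^p .
\]
In particular $V(\tau-1)=V(\tau)+O(z^{p-1})$. Then \eqref{vV} yields $v^m=\alpha V+O(z^{p-1})$, which is the first part of \eqref{profile}.

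If $z\le z_2$ and $t$ is large, then $x$ is far from the support of $\mu$, and
\[
v^m\le\alpha e^{\alpha\tau}G\mu\le Ce^{\alpha\tau}(1+r)^{s-1}e^{-nr}\le Ce^{nz}.
\]
This completes \eqref{profile}, and \eqref{cpt} follows.

For a general finite $\mu\ne0$, the upper bound in \eqref{limit} comes from Theorem \ref{T2} and scaling. The lower bound follows from \eqref{cpt} applied to a nonzero restriction $1_{B_k}\mu\le\mu$, together with Theorem \ref{T1}(ii).\qed

\begin{rem}\label{Rgreen}
The Green-weighted norm of \cite{BBGM} is equivalent to $\|G_*u_0\|_\infty$. On its unit ball, $\|u(t)\|_\infty\le Ct^{-1/m}$ for $t\ge1$ by \cite{BBGM}. To see that this is optimal, take $\varrho=t^{1/(sm)}$ large and $u_0=\varrho^{-s}1_{B_{2\varrho}}$. Since $G_*$ is decreasing, $G_*u_0\le G_*u_0(o)\le C$. Also $Gu_0\ge c$ on $B_\varrho$, so $U(t,o)\ge c$ by Lemma \ref{low}. Splitting the integral that defines $U(t,o)$ at $r=3\varrho$, we get
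\[
c\le C\varrho^s\|u(t)\|_\infty+Ce^{-3n\varrho}\|u_0\|_1\le C\varrho^s\|u(t)\|_\infty+Ce^{-n\varrho}.
\]
Hence $\|u(t)\|_\infty\ge c\,t^{-1/m}$.
\end{rem}

\subsection{Proof of Theorem \ref{T4}}
Here the constants may depend on $M$. By scaling and monotone approximation, we may assume that $u_0$ is bounded and $\|u_0\|_1\le1$. By \cite{BBGM}, the mild solution satisfies the dual equation and the B\'enilan--Crandall estimate. So $v=v(\tau)$ satisfies $v^m\le\alpha Gv$, as in \eqref{vV}.

Put $F(\sigma)=\|e^{\sigma\Delta}v\|_\infty$. Applying $e^{\sigma\Delta}$ and Jensen's inequality, we get
\begin{equation}\label{volt}
F(\sigma)^m\le\frac\alpha{\Gamma(s)}\int_\sigma^\infty(\rho-\sigma)^{s-1}F(\rho)\,d\rho .
\end{equation}
Let $1<k<\infty$ and $k'=k/(k-1)$. For a positive solution $f$ of the heat equation,
\[
\frac d{d\sigma}\int f^k=-\frac4{k'}\int|\nabla f^{k/2}|^2\le-\frac{4\Lambda}{k'}\int f^k .
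\]
The Faber--Krahn inequality implies that $e^\Delta:L^k\to L^\infty$ is bounded. Also $\|v\|_k\le e^{\alpha\tau/k}F(0)^{1/k'}$. Hence, for $\rho\ge1$,
\[
F(\rho)\le C_k\,(1+F(0))\,e^{-\frac{4\Lambda}{kk'}(\rho-\sigma_1)},\qquad\sigma_1:=\frac{k'\alpha\tau}{4\Lambda}.
\]
So, for large $\tau$ and $0\le\sigma\le\sigma_1$, the range $\rho>\sigma_1$ contributes at most $C_k(1+F(0))$ to \eqref{volt}.

Let $\sigma_2=(1+\ep)\sigma_1$ and $F_0(\sigma)=a\,n^q(\sigma_2-\sigma)_+^q$. For $0\le\sigma\le\sigma_1$, the function $F_0$ satisfies \eqref{volt} with equality, and the range $\rho>\sigma_1$ contributes at least $c_\ep\sigma_1^p$. Suppose that $\lambda:=\sup_{[0,\sigma_1]}F/F_0>1$. Since $q<p$, for large $\tau$ we have
\[
C_k(1+F(0))\le C_{k,\ep}\,\lambda\sigma_1^q\le\lambda c_\ep\sigma_1^p .
\]
Then \eqref{volt} gives $F^m\le\lambda F_0^m$ on $[0,\sigma_1]$. Thus $\lambda^m\le\lambda$, a contradiction. Therefore
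\[
\|v\|_\infty\le F_0(0)=\big((1+\ep)k'\big)^qK\Big(\frac{n^2}{4\Lambda}\Big)^q\tau^q .
\]
Since $\ep>0$ and $k'>1$ are arbitrary, the theorem follows.\qed

\section{Existence and uniqueness. Proof of Theorem \ref{T1}}\label{S5}

Let $\mu_k=T_{1/k}(1_{B_k}\mu)$. By \eqref{psigma}, $\mu_k\in L^1\cap L^\infty$. Moreover,
\[
G\mu_k=\int_{1/k}^\infty T_\sigma(1_{B_k}\mu)\,d\sigma\ \uparrow\ G\mu .
\]
Let $u_k$ be the mild solution with datum $\mu_k$, and let $U_k$ be its potential.

\medskip\noindent\textbf{Step 1: comparison from below.} Let $u$ be any WDS whose initial potential is at least $G\mu_k$. Apply Lemma \ref{MP} to $Z=U_k-U$ and $f=u_k-u$. Here $f_+\le u_k$ is bounded, $Z\le G\mu_k$, and $G\mu_k$ vanishes at infinity. Also $\partial_tZ=u^m-u_k^m\le0$ on $\{f>0\}$. Hence $U_k\le U$.

In particular $U_k\le U_{k+1}$. Also, $U_k$ lies below the potential of any WDS with datum $1_{B_k}\mu$.

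\medskip\noindent\textbf{Step 2: uniqueness.} Let $u$ be any WDS with datum $\mu$ on $(0,T)$. Put $\mu_k'=T_{1/k}(1_{B_k^c}\mu)$ and
\[
Z=T_{1/k}U-U_k-G\mu_k',\qquad f=T_{1/k}u-u_k-\mu_k' .
\]
Then $Z=Gf$ for a.e.\ $t$, $Z(0)=0$, and $Z\le T_{1/k}G\mu-G\mu_k'=G\mu_k$. By \eqref{psigma} and \eqref{avg},
\[
f_+(t,x)\le T_{1/k}u(t,x)\le C_k\int_{B_1(x)}U(t)\le C_k\int_{B_1(x)}G\mu ,
\]
which is locally bounded. We have $\int_0^TT_{1/k}(u^m)\,dt\le G\mu$, so $Z$ has the required regularity in time. By Jensen's inequality,
\[
\partial_tZ=u_k^m-T_{1/k}(u^m)\le u_k^m-(T_{1/k}u)^m\le0\qquad\text{on }\{f>0\}.
\]
Lemma \ref{MP} gives $T_{1/k}U\le U_k+G\mu_k'$.

As $k\to\infty$, $T_{1/k}U(t)\uparrow U(t)$ for a.e.\ $t$, and $G\mu_k'\le G(1_{B_k^c}\mu)\to0$ a.e. Together with Step 1, this shows that $U=\lim_kU_k$. So $u^m=-\partial_tU$ is determined by $\mu$.

\medskip\noindent\textbf{Step 3: existence.} Now define $U=\lim_kU_k\le G\mu$. As in \eqref{vV}, $u_k^m\le\alpha G\mu/t$. For a.e.\ $x$, the functions $t\mapsto t^\alpha u_k(t,x)$ are thus nondecreasing and locally uniformly bounded. The integrals $\int_{t_1}^{t_2}u_k^m\,dt=U_k(t_1)-U_k(t_2)$ converge, and this identifies every limit given by Helly's theorem. Hence $u_k\to u$ a.e., where $t^\alpha u$ is nondecreasing and
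\[
U(t_1)-U(t_2)=\int_{t_1}^{t_2}u^m\,dt\qquad(0<t_1<t_2).
\]
Since $G\mu_k\le U(0^+)\le G\mu$ for all $k$, we get $U(t)=G\mu-\int_0^tu^m$.

It remains to show that $U=Gu$. We start from
\[
U_k(t)-T_\sigma U_k(t)=\int_0^\sigma T_\rho u_k(t)\,d\rho .
\]
We have $u_k(t)\le C_t(1+G\mu)$ and $T_\rho(1+G\mu)\le1+G\mu$. By dominated convergence, the identity holds for $U$ and $u$, for a.e.\ $t$. Let $\sigma\to\infty$. Since $T_\sigma U\le\int_\sigma^\infty T_\rho\mu\,d\rho\to0$ a.e., we find $U(t)=Gu(t)$. For the left continuous version of $u$, monotone convergence extends this to every $t>0$.

\medskip\noindent\textbf{Step 4: further properties.} Property (i) was proved in Step 3. If $\mu\le\mu'$, the approximating solutions are ordered, so $u\le u'$. If $G\mu\le G\mu'$, then $U_k\le U'$ by Step 1, so $U\le U'$.

Let $\mu$ be finite. The bounds \eqref{short} and $\|u(t)\|_1\le\mu(\hn)$ pass to the limit. Since $N(m-1)\vartheta<1$, the function $w=\int_0^tu^m=G\mu-Gu(t)$ is integrable. We integrate the identity
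\[
w-T_1w=\int_0^1T_\sigma(\mu-u(t))\,d\sigma
\]
over $\hn$. As $T_\sigma$ preserves mass, we obtain $\|u(t)\|_1=\mu(\hn)$.\qed

\appendix
\section{The Green function of $\hn$}

The bounds \eqref{green} are \cite[Corollary A.2]{BBGG}, stated there for $N\ge3$. For every $N\ge2$ they follow from the estimate \cite[Section 5.7]{D}
\[
e^{t\Delta}(x,y)\asymp t^{-N/2}(1+d)(1+d+t)^{\frac{N-3}2}e^{-nd-\frac{(d-nt)^2}{4t}} .
\]
Indeed, the integral defining $G$ is dominated by $t\asymp d^2$ when $d\le1$, and by $|t-d/n|\lesssim\sqrt d$ when $d\ge1$.

The operator $T_\sigma$ is the average of $e^{t\Delta}$ against the one-sided $s$-stable density, which is at most $C_\sigma\min\{t^N,t^{-1-s}\}$. So its kernel is bounded and is at most $C_\sigma G$. That is,
\begin{equation}\label{psigma}
T_\sigma(x,y)\le C_\sigma\,G_*(d(x,y)).
\end{equation}

\begin{lem}\label{mean}
If $r(x)=r$, the mean of $G_*(d(x,\cdot))$ over the sphere $\partial B_\rho$ is comparable to
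\[
(1+|r-\rho|)^{s-1}e^{-n\max\{r,\rho\}} .
\]
\end{lem}

\begin{proof}
The Green function of $-\Delta$ is a multiple of $G_1(d)=\int_d^\infty\sinh^{-n}\lambda\,d\lambda\ge ce^{-nd}$. By Newton's theorem, its mean over the sphere is $G_1(\max\{r,\rho\})$. Since $d\ge|r-\rho|$, this gives the upper bound when $\max\{r,\rho\}\ge1$. The other case is trivial.

For the lower bound, let $\phi$ be the angle at $o$, so that
\[
\cosh d=\cosh(r-\rho)+(1-\cos\phi)\sinh r\sinh\rho .
\]
If $\phi\le e^{-\min\{r,\rho\}}$, then $d\le|r-\rho|+C$. These directions have measure at least $ce^{-n\min\{r,\rho\}}$.
\end{proof}

\begin{lem}\label{horo}
For each $x$ there are random variables $Y,X\ge0$ with
\[
\EE X=\EE Y+\frac sn,\qquad\PP(Y>y)+\PP(X>y)\le Ce^{-ny/2},
\]
and with the following property. Let $R\in\RR$, and let $f$ be continuous on $\RR$, with exponential decay at $-\infty$ and polynomial growth at $+\infty$. Then $w(x)=\EE f(R-r+Y)$ has potential
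\[
Gw(x)=n^{-s}\,\EE\,(I^sf)(R-r+X).
\]
\end{lem}

\begin{proof}
For a direction $\omega$ at $o$, let $\phi$ be the angle between $\omega$ and $x$. The Busemann function
\[
\mathfrak b_\omega(x)=\log\big(e^r\sin^2\tfrac\phi2+e^{-r}\cos^2\tfrac\phi2\big)
\]
satisfies $|\nabla\mathfrak b_\omega|=1$ and $\Delta\mathfrak b_\omega=n$. On functions of $z=R-\mathfrak b_\omega$, the Laplacian therefore acts as $\partial_z^2-n\partial_z$. So $e^{t\Delta}$ acts as convolution with a Gaussian of mean $nt$ and variance $2t$.

It follows that $G$ acts as convolution with a kernel whose two-sided Laplace transform is
\[
\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t\lambda(n-\lambda)}\,dt=\lambda^{-s}(n-\lambda)^{-s},\qquad0<\lambda<n .
\]
The factor $\lambda^{-s}$ corresponds to $I^s$. The other factor equals $n^{-s}\EE e^{\lambda Y'}$, where $Y'$ has the Gamma law of shape $s$ and rate $n$. Thus
\[
G\big[f(R-\mathfrak b_\omega)\big]=n^{-s}\,\EE\,(I^sf)(R-\mathfrak b_\omega+Y').
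\]
Now take $\omega$ uniformly distributed and independent of $Y'$. Set $Y=r-\mathfrak b_\omega(x)$ and $X=Y+Y'$. Averaging in $\omega$ gives the formula. The tail bounds follow from $0\le Y\le-2\log\sin\frac\phi2$, $\PP(\phi\le\ep)\le C\ep^n$ and $\EE e^{nY'/2}<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBGG} E. Berchio, M. Bonforte, D. Ganguly, G. Grillo, \emph{The fractional porous medium equation on the hyperbolic space}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:2003.01449.

\bibitem{BBGM} E. Berchio, M. Bonforte, G. Grillo, M. Muratori, \emph{The fractional porous medium equation on noncompact Riemannian manifolds}, Math. Ann. 389 (2024); arXiv:2109.10732.

\bibitem{BSV} E. Berchio, F. Santagati, M. Vallarino, \emph{The fractional porous medium equation on graphs}, arXiv:2606.23360.

\bibitem{BE} M. Bonforte, J. Endal, \emph{Nonlocal nonlinear diffusion equations. Smoothing effects, Green functions, and functional inequalities}, J. Funct. Anal. 284 (2023).

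\bibitem{BV} M. Bonforte, J. L. V\'azquez, \emph{A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains}, Arch. Ration. Mech. Anal. 218 (2015).

\bibitem{CGM} D.-E. von Criegern, G. Grillo, D. D. Monticelli, \emph{Fractional porous medium equation on manifolds with nonnegative Ricci curvature: existence of solutions and smoothing effects via potential methods}, arXiv:2609.12954.

\bibitem{D} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{GM} G. Grillo, M. Muratori, \emph{Smoothing effects for the porous medium equation on Cartan--Hadamard manifolds}, Nonlinear Anal. 131 (2016); arXiv:1506.08216.

\bibitem{GMP1} G. Grillo, M. Muratori, F. Punzo, \emph{Fractional porous media equations: existence and uniqueness of weak solutions with measure data}, Calc. Var. Partial Differential Equations 54 (2015); arXiv:1312.6076.

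\bibitem{GMP2} G. Grillo, M. Muratori, F. Punzo, \emph{The porous medium equation with measure data on negatively curved Riemannian manifolds}, J. Eur. Math. Soc. 20 (2018); arXiv:1507.08883.

\bibitem{dPQRV} A. de Pablo, F. Quir\'os, A. Rodr\'iguez, J. L. V\'azquez, \emph{A general fractional porous medium equation}, Comm. Pure Appl. Math. 65 (2012); arXiv:1104.0306.

\bibitem{P} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6 (1982).

\bibitem{V} J. L. V\'azquez, \emph{Fundamental solution and long time behavior of the porous medium equation in hyperbolic space}, J. Math. Pures Appl. 104 (2015); arXiv:1408.5588.

\bibitem{VV} J. L. V\'azquez, B. Volzone, \emph{Symmetrization for linear and nonlinear fractional parabolic equations of porous medium type}, J. Math. Pures Appl. 101 (2014); arXiv:1303.2970.

\end{thebibliography}

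\end{document}
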